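\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A short route to the spectrum of the period-doubling Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu, Qu and Yao that the spectrum of the period-doubling Hamiltonian has Hausdorff dimension at least $\log\alpha/\log4$, where $\alpha$ is the golden ratio. The proof applies the intermediate value theorem to paths in a triangle and needs no analysis of spectral bands. A refinement shows that the dimension equals $1$. We also give direct proofs of their theorems on unbounded trace orbits, gaps and the coding of the spectrum.
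\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}\

Schr\"odinger operators with substitution potentials are usually studied through their trace maps. For the Fibonacci Hamiltonian, the dimension of the spectrum tends to zero at large coupling \cite{DEGT}. The Thue--Morse Hamiltonian behaves differently. Liu and Qu \cite{LQ} found a positive lower bound independent of the coupling, and Liu and Lv \cite{LL} recently showed that the dimension is $1$.

For the period-doubling Hamiltonian, Bellissard, Bovier and Ghez \cite{BBG} proved that the spectrum has measure zero and established predictions of Luck \cite{Lu} about its gaps. Liu, Qu and Yao \cite{LQY} then determined the relative positions of the bands of three consecutive periodic approximations. This led them to a coding with ten letters, a uniform lower bound for the dimension, spectral energies with unbounded trace orbits, and a list of all gaps. Liu and Lv \cite{LL} expect the dimension to be $1$ for this model too, and leave the question open.

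Our main purpose is a short proof of the dimension bound of \cite{LQY}. It turns out that the other main theorems of that paper do not need the classification of bands either.

\subsection{Main results}

\subsubsection{Basic definitions}\

Fix $\lambda>0$. Consider the substitution $\eta(a)=ab$, $\eta(b)=aa$ and the sequence $\xi=\lim\eta^{2n}(a)|\eta^{2n}(a)$. Put $v(a)=\lambda$ and $v(b)=-\lambda$. We study the spectrum $\sigma_\lambda$ of
$$(H\psi)_j=\psi_{j+1}+\psi_{j-1}+v(\xi_j)\psi_j,\qquad \psi\in\ell^2(\Z).$$
The transfer matrices of letters and words are
$$\tau(s)=\begin{pmatrix}E-v(s)&-1\\1&0\end{pmatrix},\qquad \tau(s_1\cdots s_k)=\tau(s_k)\cdots\tau(s_1).$$
The trace polynomial $h_n(E)=\tr\tau(\eta^n(a))$ is monic of degree $2^n$. Let $\ZZ$ be the set of zeros of all the $h_n$, and put
$$B_\infty=\{E\in\R:\sup_n|h_n(E)|<\infty\},\qquad \mathscr E_\infty=\sigma_\lambda\setminus B_\infty.$$
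We write $N$ for the integrated density of states (IDS), and $\D=\Z[1/2]$.

\subsubsection{Hausdorff dimension of the spectrum}

\begin{thm}[{\cite[Theorem 1.1]{LQY}}]\label{low}
For every $\lambda>0$,
$$\dim_H\sigma_\lambda\ge\frac{\log\alpha}{\log4},\qquad \alpha=\frac{1+\sqrt5}2.$$
\end{thm}

Pushing the method further confirms the expectation of \cite{LL}.

\begin{thm}\label{full}
For every $\lambda>0$, $\dim_H\sigma_\lambda=1$.
\end{thm}

\subsubsection{Unbounded trace orbits and gaps}

\begin{thm}[{\cite[Theorem 1.3]{LQY}}]\label{unb}
We have $\ZZ\subset B_\infty\subset\sigma_\lambda$. Each of $B_\infty$ and $\mathscr E_\infty$ is an uncountable dense subset of $\sigma_\lambda$.
\end{thm}

A \emph{gap} is a bounded component of $\R\setminus\sigma_\lambda$. Its \emph{label} is the value of $N$ on it.

\begin{thm}\label{gaps}
i) The labels put the gaps in bijection with
$$\Lambda=\bigl(\D\cup(\tfrac13+\D)\bigr)\cap(0,1).$$

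ii) The $(j+1)$-st zero of $h_n$ from the left is an edge of the gap with label $(2j+1)2^{-n-1}$. It is the left edge for odd $n$ and the right edge for even $n$.

iii) All other gap edges, as well as $\min\sigma_\lambda$ and $\max\sigma_\lambda$, lie in $\mathscr E_\infty$.
\end{thm}

\subsubsection{Coding of the spectrum}\

The following table gives the labelled graph of \cite{LQY}, with an added root $*$. Successors are listed in increasing order, with edge labels in brackets.
$$\begin{array}{c|l||c|l}
*&3_{el}\,[0],\ 0_e\,[\emptyset]&&\\
0_o&3_{el}\,[00],\ 1_e\,[0],\ 3_{er}\,[10]&0_e&3_{ol}\,[01],\ 1_o\,[1],\ 3_{or}\,[11]\\
1_o&2_e\,[0],\ 3_{er}\,[10]&1_e&3_{ol}\,[01],\ 2_o\,[1]\\
2_o&2_e\,[0],\ 3_{el}\,[10],\ 1_e\,[1]&2_e&1_o\,[0],\ 3_{or}\,[01],\ 2_o\,[1]\\
3_{el},3_{er}&0_o\,[\emptyset]&3_{ol},3_{or}&0_e\,[\emptyset]
\end{array}$$
Let $\Omega_\infty$ be the space of infinite paths $*\,\omega_0\omega_1\cdots$, with the product topology and the lexicographic order. Its extreme elements are $\omega_*=(3_{el}0_o)^\infty$ and $\omega^*=(0_e3_{or})^\infty$. Concatenating the edge labels gives $\Pi(\omega)\in\{0,1\}^\infty$. Let $\nu(\omega)\in[0,1]$ be the number with binary digits $\Pi(\omega)$.

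\begin{thm}\label{code}
i) There is a unique increasing bijection $\kappa:\Omega_\infty\to\sigma_\lambda$ with $N\circ\kappa=\nu$, and it is a homeomorphism. The map $\Pi$ is onto.

ii) The codes of the gap edges have the following tails.
$$\begin{array}{l|c|c}
\text{label}&\text{left edge}&\text{right edge}\\\hline
(2j+1)2^{-n-1},\ n\text{ odd}&(2_o1_e)^\infty&(0_o3_{el})^\infty\\
(2j+1)2^{-n-1},\ n\text{ even}&(0_e3_{or})^\infty&(2_e1_o)^\infty\\
\text{in }\frac13+\D&(0_o3_{er})^\infty&(0_e3_{ol})^\infty
\end{array}$$
Conversely, every $\omega\ne\omega_*,\omega^*$ with one of these tails codes an edge of the indicated kind. Each of the six kinds is dense in $\sigma_\lambda$.

iii) A path $\omega$ has tail $(2_e2_o)^\infty$ if and only if $\nu(\omega)\in\frac23+\D$.
\end{thm}

\begin{rem}
1) Theorems \ref{gaps} and \ref{code} contain Theorems 1.5, 1.8, 1.10 and 1.11 of \cite{LQY} (arXiv numbering). By uniqueness, $\kappa$ is the coding map of that paper. There the non-dyadic labels are described through the graph; here they are identified as the coset $\frac13+\D$.

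2) Several ingredients are known. The trace map and Lemma \ref{weyl} go back to \cite{Lu,BBG}. Comparing a Fibonacci count with lengths $4^{-n}$ is the idea of \cite{LQY}, and our Cantor set is essentially theirs. What changes is its construction: Lemma \ref{split} replaces the band analysis of their Sections 2, 3 and 8. Identity \eqref{d}, the content of Lemma \ref{cells}, the use of \eqref{d} to detect unbounded orbits, and the Baire argument also appear in \cite{LQY}. Selecting branches of a Chebyshev map by a Birkhoff sum follows \cite{LL}.
\end{rem}

\subsection{Sketch of the main ideas}\

The trace map is a quadratic map of the plane. Take a path joining two opposite corners of $[-2,2]^2$ on one side of the diagonal. One piece of it becomes such a path again after one step, and another piece does so after two steps. Each step stretches by at most $4$, so the dimension is at least the root $s$ of $4^{-s}+16^{-s}=1$. This is Theorem \ref{low}.

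The remaining results use a quantity $K_n$, see \eqref{K}, which increases by at least $1$ per step in one region and decreases by at least $1$ in another. The increase drives paths towards the diagonal, where the map doubles an angle, and this leads to Theorem \ref{full}. The decrease opens the non-dyadic gaps, and replaces the fixed point analysis of \cite[Section 6.2]{LQY}. The coding comes last, from a comparison of the fibres of $N$ and $\nu$.

\subsection{Structure of the paper}\

Theorem \ref{low} is proved in Sec.~\ref{s-low} and Theorem \ref{full} in Sec.~\ref{s-full}. Sec.~\ref{s-gaps} treats gaps and unbounded orbits, and Sec.~\ref{s-code} the coding. Two auxiliary lemmas are proved in Sec.~\ref{s-aux}. For Theorem \ref{low}, only Sec.~\ref{s-low} and Sec.~\ref{s-weyl} are needed.

\section{The trace map and the lower bound for the dimension}\label{s-low}

In this section we recall two standard tools, introduce crossings, and prove Theorem \ref{low}.

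\subsection{The trace map}\

Let $X_n=\tau(\eta^n(a))$ and $Y_n=\tau(\eta^n(b))$. Put $g_n=\tr Y_n$ and $\gamma_n=(h_n,g_n)$. Since $X_{n+1}=Y_nX_n$ and $Y_{n+1}=X_n^2$, the trace of $X_nY_n^{-1}$ is independent of $n$, and it equals $2$ for $n=0$. The identity $\tr XY+\tr XY^{-1}=\tr X\tr Y$ now gives
$$\gamma_0=(E-\lambda,E+\lambda),\qquad\gamma_{n+1}=T\circ\gamma_n,\qquad T(x,y)=(xy-2,\ x^2-2).$$
Note that $T(-p)=T(p)$. The next lemma is proved in Sec.~\ref{s-weyl}.

\begin{lem}\label{weyl}
If $|h_n(E)|\le2$ for infinitely many $n$, then $E\in\sigma_\lambda$.
\end{lem}

\subsection{Dimension of a limit set}

\begin{lem}\label{mass}
Let $M\ge2$, $r_1,\dots,r_M\in(0,1)$ and $\sum r_i^s=1$. For each finite word $w$ over $\{1,\dots,M\}$, let $I_w$ be a compact interval and $r_w=\prod_jr_{w_j}$. Suppose that $I_{w1},\dots,I_{wM}$ are disjoint subsets of $I_w$, and that $|I_w|\ge Cr_w$ for a constant $C>0$. Then the limit set $\bigcap_k\bigcup_{|w|=k}I_w$ has Hausdorff dimension at least $s$.
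\end{lem}

\begin{proof}
Send each infinite word to the least point common to the intervals of its prefixes. The image $\mu$ of the Bernoulli measure with weights $r_i^s$ satisfies $\mu(I_w)=r_w^s$. Let $r=\min r_i$ and $0<t<1$, and cut each infinite word at its first prefix with $r_w\le t$. The resulting intervals are disjoint and carry $\mu$. Each has mass at most $t^s$ and length greater than $Crt$. An interval of length $Crt$ meets at most two of them, so its mass is at most $2t^s$. The mass distribution principle \cite[Chapter 4]{F} gives the result.
\end{proof}

\subsection{Crossings}\

Put $c=(2,2)$, $Q=[-2,2]^2$ and
$$\Delta=\{-2\le x\le y\le2\},\qquad\Delta_+=\Delta\cap\{x\ge0\},\qquad\Delta_-=\Delta\cap\{y\le0\}.$$
We have $0\le x^2\le xy\le4$ on $\Delta_+$ and $0\le xy\le x^2\le4$ on $\Delta_-$. Hence
$$-T(\Delta_+)\subset\Delta,\qquad T(\Delta_-)\subset\Delta.$$
Since $T(\pm c)=c$ and $T(0,y)=-c$, we obtain:

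\smallskip
\noindent$(\star)$ \emph{If a path in $\Delta$ starts at $c$ and reaches $x=0$, then its arc up to the first such point lies in $\Delta_+$, and $-T$ maps this arc to a path in $\Delta$ from $-c$ to $c$.}

\begin{defi}
A compact interval $I$ is an \emph{$n$-crossing} if $\gamma_1,\dots,\gamma_n$ map $I$ into $Q$, and one of the two paths $\pm\gamma_n|_I$ lies in $\Delta$ and has endpoints $c$ and $-c$.
\end{defi}

On $I_\emptyset=[\lambda,\sqrt{\lambda^2+2}]$, the path $-\gamma_1=(2+\lambda^2-E^2,\ 2-(E-\lambda)^2)$ runs in $\Delta_+$ from $c$ to the line $x=0$. By $(\star)$, $I_\emptyset$ is a $2$-crossing.

\begin{lem}\label{split}
Every $n$-crossing $I$ contains an $(n+1)$-crossing $I^+$ and an $(n+2)$-crossing $I^-$ which are disjoint.
\end{lem}

\begin{proof}
Let $p=(x,y)=\pm\gamma_n|_I$ be the path in $\Delta$, so that $T\circ p=\gamma_{n+1}$. Following $p$ from the end $c$ and applying $(\star)$ gives $I^+$.

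Now follow $p$ from the end $-c$ until it first meets $y=0$. This arc lies in $\Delta_-$, so $T$ maps it to a path in $\Delta$ from $c$ to the line $x=-2$. Applying $(\star)$ to the new path gives $I^-$.

On $I^+$ we have $x\ge0$. On $I^-$ we have $x\le0$ and $xy-2\ge0$, so $x<0$. Thus the two intervals are disjoint.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{low}]
Starting from $I_\emptyset$, put $I_{w1}=I_w^+$ and $I_{w2}=I_w^-$. In the maximum norm, $T$ is $4$-Lipschitz on $Q$, and $\gamma_1$ is $L$-Lipschitz on $I_\emptyset$ for some $L$. Hence an $n$-crossing $I\subset I_\emptyset$ satisfies
$$4=\|c-(-c)\|\le4^{n-1}L|I|.$$
So Lemma \ref{mass} applies with $r_1=1/4$, $r_2=1/16$ and $C=1/L$. The equation $4^{-s}+16^{-s}=1$ gives $4^s=\alpha$. On the limit set, $|h_n|\le2$ for all $n\ge1$. By Lemma \ref{weyl}, this set lies in $\sigma_\lambda\cap B_\infty$.
\end{proof}

\section{Full dimension}\label{s-full}

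In this section we repeat the construction near the diagonal $x=y$ and prove Theorem \ref{full}.

\subsection{Two identities}\

Put $d_n=g_n-h_n$ and $P_n=h_0\cdots h_{n-1}$. The recurrence gives
\begin{equation}\label{d}
d_{n+1}=-h_nd_n,\qquad d_n=(-1)^n2\lambda P_n.
\end{equation}
Let $K_n=(4-g_n^2)/d_n^2$. Since $4-g_{n+1}^2=h_n^2(4-h_n^2)$, wherever $d_{n+1}\ne0$ we have
\begin{equation}\label{K}
K_{n+1}=\frac{4-h_n^2}{d_n^2}=K_n+\frac{g_n+h_n}{g_n-h_n}.
\end{equation}

\begin{lem}\label{thin}
For each $n\ge2$ there is an $n$-crossing on which $d_n^2\le4/(n-1)$.
\end{lem}

\begin{proof}
Start from $I_\emptyset$ and always choose $I^+$. On the resulting $n$-crossing, $\gamma_j\in\pm\Delta_+$ for $1\le j<n$. Where $d_n\ne0$, the corresponding increments in \eqref{K} are at least $1$, and $K_1\ge0$. Thus $4/d_n^2\ge K_n\ge n-1$.
\end{proof}

\subsection{The map near the diagonal}\

Let $f(\theta)=-2\theta$ and
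$$\Psi(\theta,\rho)=(2\cos\theta,\ 2\cos\theta+2\rho\sin\theta).$$
Adding $\pi$ to $\theta$ changes the sign of $\Psi$. The equation $T\Psi(\theta,\rho)=\Psi(\theta',\rho')$ reads
$$\cos\theta'=\cos2\theta+\rho\sin2\theta,\qquad\rho'\sin\theta'=-\rho\sin2\theta.$$
Near the set $\{\rho=0,\ \sin2\theta\ne0\}$, the implicit function theorem gives a smooth solution $(\theta',\rho')=\Phi(\theta,\rho)$ with
$$\theta'=f(\theta)+\rho+O(\rho^2),\qquad\rho'=\rho-\rho^2\cot f(\theta)+O(\rho^3).$$
Put $S_m=\sum_{j=1}^m\cot\circ f^j$. On a compact set where $\sin f^m(\theta)\ne0$, all the earlier sines are nonzero too. So, uniformly on such a set,
\begin{equation}\label{Phi}
\Phi^m(\theta,\rho)=\bigl(f^m(\theta)+O(\rho),\ \rho-S_m(\theta)\rho^2+O(\rho^3)\bigr).
\end{equation}
Moreover $D\Phi^m(\theta,0)=\left(\begin{smallmatrix}-2&1\\0&1\end{smallmatrix}\right)^m$, so in the maximum norm
\begin{equation}\label{lip}
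\|D\Phi^m(\theta,0)\|\le2^m+(2^m+1)/3<2^{m+1}.
\end{equation}

Let $\Theta=[\pi/4,3\pi/4]$. An \emph{$m$-branch} is an interval in the interior of $\Theta$ which $f^m$ maps onto $\Theta+j\pi$ for some $j\in\Z$. Distinct $m$-branches are disjoint, and for $m\ge2$ there are $2^{m-1}$ of them.

\begin{lem}\label{branch}
For each $k\ge2$ there is $l\ge2$ such that, with $m=(k+1)l$, the sum $S_m$ is positive on at least $2^{(k-1)l}$ of the $m$-branches.
\end{lem}

\begin{proof}
By compactness, $S_k\ge-C_k$ on all $k$-branches, for some $C_k>0$. For even $l$, consider the $l$-branch formed by the points $\theta=\pi/2-\delta$ with $2^l\delta\in\Theta$. On it,
$$S_l(\theta)=(\cot2\delta-\cot4\delta)+\dots+(\cot2^{l-1}\delta-\cot2^l\delta).$$
Every bracket is positive, and the first equals $1/\sin4\delta\ge2^l/(3\pi)$. Choose $l$ with $2^l/(3\pi)>lC_k$. Working modulo $\pi$, follow any $l$ of the $k$-branches in succession, with repetitions allowed, and then this $l$-branch. Each of these $2^{(k-1)l}$ itineraries defines an $m$-branch on which $S_m\ge-lC_k+2^l/(3\pi)>0$.
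\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{full}]
Fix $k$ and take $M=2^{(k-1)l}$ branches from Lemma \ref{branch}. Enlarge them slightly at both ends to disjoint compact intervals $\Theta_1,\dots,\Theta_M\subset\Theta$ on which $\sin f^m\ne0$ and $S_m>0$. Let $\Phi_i$ be $\Phi^m$ on $\Theta_i\times[0,\rho_0]$, with the appropriate multiple of $\pi$ subtracted from its first coordinate. By \eqref{Phi} and \eqref{lip}, for small $\rho_0>0$ each $\Phi_i$ has three properties:
\begin{itemize}
\item its image lies in $\R\times[0,\rho_0]$;
\item it sends the two vertical sides to opposite sides of $R=\Theta\times[0,\rho_0]$;
\item it is $2^{m+1}$-Lipschitz.
\end{itemize}

Call a compact interval $I$ \emph{$n$-good} if $\gamma_n|_I=\pm\Psi\circ\beta$, where $\beta:I\to R$ is a Lipschitz path joining the vertical sides of $R$. For large $n$, an $n$-good interval exists: restrict the path of Lemma \ref{thin} to an arc crossing the strip $|x|\le\sqrt2$.

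If $I$ is $n$-good, then $\beta$ has an arc crossing $\Theta_i\times[0,\rho_0]$ for each $i$, and the image of that arc under $\Phi_i$ has an arc crossing $R$. So $I$ contains $M$ disjoint $(n+m)$-good intervals, and the Lipschitz constant grows by a factor at most $2^{m+1}$. Since $R$ has width $\pi/2$, iteration gives a family as in Lemma \ref{mass} with all $r_i=2^{-m-1}$. Its limit set lies in $\sigma_\lambda$ by Lemma \ref{weyl}. Therefore
$$\dim_H\sigma_\lambda\ge\frac{(k-1)l}{(k+1)l+1}\ge\frac{k-1}{k+2}.$$
Now let $k\to\infty$.
\end{proof}

\section{IDS, gaps and unbounded trace orbits}\label{s-gaps}

In this section we read the IDS from the signs of the traces, and prove Theorems \ref{gaps} and \ref{unb}. From Sec.~\ref{s-full} we use only \eqref{d} and \eqref{K}.

\subsection{Signs and binary digits}\

We use the standard properties of the IDS of a minimal, uniquely ergodic potential (see \cite{DF}). It is the limit of the normalized eigenvalue counting functions of the restrictions of $H$ to $\{0,\dots,q-1\}$. It is a continuous distribution function, and $\sigma_\lambda$ is the support of $dN$. It follows that $\sigma_\lambda$ is perfect, and that:
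\begin{itemize}
\item[(a)] for $0<t<1$, the set $N^{-1}(t)$ is either a point of $\sigma_\lambda$ or the closure of a gap, and every gap arises in this way;
\item[(b)] a set $X\subset\sigma_\lambda$ is dense in $\sigma_\lambda$ if $N(X)$ is dense in $[0,1]$.
\end{itemize}
Also, $h_n$ is the characteristic polynomial of the restriction with $q=2^n$ and boundary condition $\psi_{j+q}=i\psi_j$. This is a perturbation of rank at most two, so
\begin{equation}\label{ids}
N(E)=\lim_{n\to\infty}2^{-n}\#\{z\le E:h_n(z)=0\}.
\end{equation}

If $h_n(z)=0$, then
\begin{equation}\label{zero}
\gamma_{n+1}(z)=-c,\qquad\gamma_k(z)=c\quad(k\ge n+2).
\end{equation}
In particular $\ZZ\subset B_\infty\cap\sigma_\lambda$. Call the components of $\{P_n\ne0\}$ the \emph{$n$-cells}. The next lemma is proved in Sec.~\ref{s-cells}.

\begin{lem}\label{cells}
There are $2^n$ $n$-cells $C_{n,0}<\dots<C_{n,2^n-1}$. The cell $C_{n,j}$ contains exactly one zero $z$ of $h_n$, and
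$$N(C_{n,j})\subset[j2^{-n},(j+1)2^{-n}],\qquad N(z)=(2j+1)2^{-n-1}.$$
For $n\ge1$, $P_n$ is positive on $C_{n,j}$ exactly when $j$ is odd.
\end{lem}

Thus $N$ maps $\ZZ$ bijectively onto $\D\cap(0,1)$. For $E\notin\ZZ$, the number $N(E)$ has a binary expansion whose $n$-th digit is $1$ exactly when $P_n(E)>0$. Since $\frac13=0.0101\ldots$ in base two, \eqref{d} shows that for $E\notin\ZZ$,
\begin{equation}\label{signs}
\begin{aligned}
N(E)\in\D&\iff h_n(E)>0\text{ for all large }n,\\
N(E)\in\tfrac13+\D&\iff d_n(E)>0\text{ for all large }n.
\end{aligned}
\end{equation}

\subsection{The two kinds of gaps}

\begin{lem}\label{I}
A zero $z$ of $h_n$ is the left edge of a gap if $n$ is odd, and the right edge of a gap if $n$ is even. If $E\notin\ZZ$ and $N(E)\in\D$, then $E\notin B_\infty$.
\end{lem}

\begin{proof}
We have $g_n(z)=d_n(z)\ne0$. So near $z$, the product $h_ng_n$ has the sign of $h_nd_n=(-1)^n2\lambda P_{n+1}$. By Lemma \ref{cells}, this is negative to the right of $z$ for odd $n$, and to the left for even $n$. On that side, close to $z$,
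$$h_{n+1}=h_ng_n-2<-2,\qquad h_{n+2}=2-2h_ng_n+O(h_n^2)>2.$$
Hence $\gamma_{n+2}$ lies in the $T$-invariant set $(2,\infty)^2$. No later trace vanishes there, so $N$ is constant there by \eqref{ids}. As $z\in\sigma_\lambda$, it is a gap edge.

For the second claim, \eqref{signs} gives $h_k(E)>0$ for large $k$. Then $h_{k+1}(h_k^2-2)=h_{k+2}+2>0$ forces $h_k>\sqrt2$. By \eqref{d}, $d_k=h_{k-1}^2-2-h_k$ is unbounded.
\end{proof}

\begin{lem}\label{II}
If $t\in(\frac13+\D)\cap(0,1)$, then $N^{-1}(t)$ is disjoint from $B_\infty$ and has more than one point.
\end{lem}

\begin{proof}
Let $N(E)=t$, so $E\notin\ZZ$. By \eqref{signs} and \eqref{d}, there is $n_0\ge1$ such that $d_n(E)>0>h_n(E)$ for $n\ge n_0$. Recall that $g_n\ge-2$ for $n\ge1$. If $g_n(E)\le0$ for all $n\ge n_0$, then $K_n\ge0$ and, by \eqref{K}, $K_{n+1}\le K_n-1$ for all these $n$. This is impossible, so $g_k(E)>0$ for some $k\ge n_0$.

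At every energy, the recurrence gives
\begin{equation}\label{two}
h_n<0<g_n\quad\Longrightarrow\quad h_{n+1}<-2\ \text{ and }\ g_{n+2}>2.
\end{equation}
Let $n$ run through $k,k+2,k+4,\dots$. At $E$ we have $h_{n+1}<-2$ by \eqref{two}, and $h_{n+1}(h_n^2-2)=h_{n+2}+2<2$. These force $h_n^2>1$. Hence $d_{n+2}=h_nh_{n+1}d_n>2d_n$, and $E\notin B_\infty$.

For the same $n$, let $z_n$ be the zero of $h_{n+1}$ in the $(n+1)$-cell containing $E$. The traces $h_k,\dots,h_n$ are negative on this cell, while $g_{n+2}(z_n)=-2$. By \eqref{two}, $g_k(z_n)\le0$. The $z_n$ lie in the compact set $\sigma_\lambda$, and $N(z_n)\to t$ by Lemma \ref{cells}. A limit point $E'$ therefore has $N(E')=t$ and $g_k(E')\le0<g_k(E)$.
\end{proof}

\subsection{Proof of Theorems \ref{gaps} and \ref{unb}}

\begin{proof}[\bf Proof of Theorem \ref{gaps}]
By (a) and Lemmas \ref{cells}--\ref{II}, it only remains to exclude labels outside $\Lambda$. Let $E\notin\sigma_\lambda$. By Lemma \ref{weyl}, for large $n$ we have $|h_n|>2$, and hence $g_n>2$. So $h_{n+1}=h_ng_n-2$ has the sign of $h_n$. If this eventual sign is positive, then $N(E)\in\D$ by \eqref{signs}. If it is negative, then $d_n=g_n-h_n>0$, and $N(E)\in\frac13+\D$.
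\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{unb}]
If $E\notin\sigma_\lambda$, then $m_n=\min(|h_n|,|g_n|)>2$ for large $n$, as above. Since $m_{n+1}\ge m_n^2-2$, we get $m_n\to\infty$. Thus $\ZZ\subset B_\infty\subset\sigma_\lambda$.

The set $\ZZ$ is dense by (b), and $B_\infty$ is uncountable because it contains the limit set of Sec.~\ref{s-low}. By (b) and Lemma \ref{II}, $\mathscr E_\infty$ is dense. It is a $G_\delta$ subset of the perfect set $\sigma_\lambda$, so it is uncountable by Baire's theorem.
\end{proof}

\section{Coding of the spectrum}\label{s-code}

In this section we show that the graph describes a subdivision of $[0,1]$ at the points of $\Lambda$, and deduce Theorem \ref{code}.

\subsection{The fibres of $\nu$}\

Attach an interval $L_\beta$ to each vertex $\beta$:
$$L_\beta=\begin{cases}[0,\frac23],&\beta=0_o,1_o,3_{el},3_{er},\\ [\frac13,1],&\beta=0_e,1_e,3_{ol},3_{or},\\ [0,1],&\beta=*,2_o,2_e.\end{cases}$$
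For a binary word $u$, let $\phi_u(t)=\sum_ju_j2^{-j}+2^{-|u|}t$. As $\beta'\,[u]$ runs through the successors of $\beta$, the intervals $\phi_u(L_{\beta'})$ tile $L_\beta$ from left to right. The letters with numeral $3$ give a single tile. For the other vertices, the tiles meet at the following points:
\begin{equation}\label{cuts}
\begin{array}{c|c|c|c|c|c|c}
*&0_o&1_o&2_o&0_e&1_e&2_e\\\hline
1/3&1/6,\ 1/2&1/2&1/2,\ 2/3&1/2,\ 5/6&1/2&1/3,\ 1/2
\end{array}
\end{equation}

For a finite path $w=*\,\omega_0\cdots\omega_n$ with label $u$, put $J_w=\phi_u(L_{\omega_n})$, and let $J_*=[0,1]$. The subscript $e$ or $o$ of $\omega_n$ is the parity of $n$. Also $|u|=n$, unless $\omega_n$ has numeral $3$, in which case $|u|=n+1$. The one-step extensions of $w$ tile $J_w$ in order, and we call the points where their intervals meet \emph{cuts}. Along an infinite path $\omega$ the intervals shrink to $\nu(\omega)$. So $\nu$ is nondecreasing and onto.

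\begin{lem}\label{fibre}
The set of cuts is $\Lambda$. The fibre $\nu^{-1}(t)$ has two elements if $t\in\Lambda$, and one element for every other $t\in[0,1]$.
\end{lem}

\begin{proof}
Apart from $1/3$, the cuts have the form $2^{-n}(j+r)$, with $j\in\Z$ and $r$ listed under $\omega_n$ in \eqref{cuts}. Either $r=1/2$ or $r\in(-1)^n/3+\D=2^n(\frac13+\D)$. So every cut is in $\Lambda$.

Conversely, let $t=\nu(\omega)\in\Lambda$. Choose a large $n$ for which $\omega_n$ does not have numeral $3$, and let $w=*\,\omega_0\cdots\omega_n$. Modulo $1$, the number $2^nt$ is $0$ or $1/3$ if $n$ is even, and $0$ or $2/3$ if $n$ is odd. By \eqref{cuts}, $t$ is a cut or an endpoint of $J_w$. An endpoint other than $0$ and $1$ is an earlier cut.

Finally, follow any $t$ down the subdivision. Each choice is forced until $t$ appears as a cut, where there are two choices. After that, the left choice must always take the last successor, and the right choice the first.
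\end{proof}

\subsection{Proof of Theorem \ref{code}}\

By Lemma \ref{fibre} and Theorem \ref{gaps}, $\nu$ and $N|_{\sigma_\lambda}$ are nondecreasing maps onto $[0,1]$ whose fibres over each point have the same finite size. Matching the fibres in order gives the unique increasing bijection $\kappa$ with $N\circ\kappa=\nu$. On each of the two spaces the order topology is Hausdorff and coarser than the given compact topology, so the topologies agree. Hence $\kappa$ is a homeomorphism.

The graph gives the letters on the two sides of a cut. Taking last successors on the left and first successors on the right leads to these cycles:
$$\begin{array}{l|l|l}
\text{cut}&\text{left side}&\text{right side}\\\hline
r=1/2,\ n\text{ odd}&1_e,2_e\ \leadsto\ (2_o1_e)^\infty&3_{el},3_{er}\ \leadsto\ (0_o3_{el})^\infty\\
r=1/2,\ n\text{ even}&3_{ol},3_{or}\ \leadsto\ (0_e3_{or})^\infty&1_o,2_o\ \leadsto\ (2_e1_o)^\infty\\
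\text{non-dyadic}&3_{el},1_o\ \leadsto\ (0_o3_{er})^\infty&0_e,1_e,3_{or}\ \leadsto\ (0_e3_{ol})^\infty
\end{array}$$
This is the table in ii). Conversely, a path with one of these tails eventually takes only last successors, or only first successors. Unless it is $\omega^*$ or $\omega_*$, the last step at which it does otherwise makes it a code of a cut. Density follows from (b). This proves ii).

The labels of the two codes of a dyadic cut end in $1^\infty$ and $0^\infty$ respectively. Every other point of $[0,1]$ has only one binary expansion. So $\Pi$ is onto, which completes i).

For iii), note that $\nu(\omega)\in\frac23+\D$ exactly when, for large $n$, the fractional part of $2^n\nu(\omega)$ is $2/3$ for even $n$ and $1/3$ for odd $n$. This holds for the tail $(2_e2_o)^\infty$. Conversely, by \eqref{cuts} these positions force the moves
$$0_e\to1_o\to2_e,\qquad0_o\to1_e\to2_o,\qquad2_e\leftrightarrow2_o,$$
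so the path has that tail.\qed

\section{Proof of the auxiliary lemmas}\label{s-aux}

\subsection{Proof of Lemma \ref{weyl}}\label{s-weyl}\

Let $|h_n(E)|\le2$ and $q=2^n\ge2$. The word $\eta^n(aa)$ occurs in $\xi$; renumber the sites so that it occupies $1,\dots,2q$. Since $X_n$ has an eigenvalue of modulus one, the difference equation $H\psi=E\psi$ has a nonzero solution with $|\psi_{j+q}|=|\psi_j|$ for $0\le j\le q$. Put $\chi_j=\sin(\pi j/2q)$ for $0\le j\le2q$, and $\chi_j=0$ elsewhere. Then $\|\chi\psi\|^2=\sum_{j=1}^q|\psi_j|^2>0$, and
$$((H-E)\chi\psi)_j=(\chi_{j+1}-\chi_j)\psi_{j+1}+(\chi_{j-1}-\chi_j)\psi_{j-1}.$$
Thus $\|(H-E)\chi\psi\|\le\sqrt2\,\pi q^{-1}\|\chi\psi\|$, and $\operatorname{dist}(E,\sigma_\lambda)\le\sqrt2\,\pi2^{-n}$. Let $n\to\infty$.\qed

\subsection{Proof of Lemma \ref{cells}}\label{s-cells}\

The only $0$-cell is $\R$, and it contains the zero of $h_0$. Suppose that there are $2^{n-1}$ cells of level $n-1$, each containing one zero of $h_{n-1}$. Then there are $2^n$ cells of level $n$. One end of each is a zero of $h_{n-1}$, where $h_n=-2$ by \eqref{zero}. The other end is an earlier zero, where $h_n=2$, or is infinite, where $h_n\to+\infty$. So each $n$-cell contains a zero of $h_n$. Since $\deg h_n=2^n$, this zero is unique and simple.

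It follows that $C_{n,j}$ splits into $C_{n+1,2j}$ and $C_{n+1,2j+1}$, and contains $2^{m-n}$ zeros of $h_m$ for each $m\ge n$. By \eqref{ids}, this gives the values of $N$. Finally, $P_n$ is monic with simple zeros, so its sign alternates from cell to cell and is positive on the last one.\qed

\begin{thebibliography}{DEGT}
\bibitem[BBG]{BBG} J. Bellissard, A. Bovier, J.-M. Ghez, Spectral properties of a tight binding Hamiltonian with period doubling potential, Comm. Math. Phys. 135 (1991), 379--399.
\bibitem[DEGT]{DEGT} D. Damanik, M. Embree, A. Gorodetski, S. Tcheremchantsev, The fractal dimension of the spectrum of the Fibonacci Hamiltonian, Comm. Math. Phys. 280 (2008), 499--516.
\bibitem[DF]{DF} D. Damanik, J. Fillman, One-Dimensional Ergodic Schr\"odinger Operators I. General Theory, Amer. Math. Soc., 2022.
\bibitem[F]{F} K. Falconer, Fractal Geometry: Mathematical Foundations and Applications, Wiley, 1990.
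\bibitem[LL]{LL} Q. Liu, Y. Lv, The Hausdorff dimension of the spectrum of the Thue--Morse Hamiltonian, arXiv:2609.12782.
\bibitem[LQ]{LQ} Q. Liu, Y. Qu, On the Hausdorff dimension of the spectrum of Thue--Morse Hamiltonian, Comm. Math. Phys. 338 (2015), 867--891.
\bibitem[LQY]{LQY} Q. Liu, Y. Qu, X. Yao, The spectrum of period-doubling Hamiltonian, arXiv:2108.13257.
\bibitem[Lu]{Lu} J. M. Luck, Cantor spectra and scaling of gap widths in deterministic aperiodic systems, Phys. Rev. B 39 (1989), 5834--5849.
\end{thebibliography}

\end{document}
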